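\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem*{definition}{Definition}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RR}{\mathcal R}
\numberwithin{equation}{section}
\begin{document}
\title{Anisotropic regularity conditions without a Type I assumption for suitable weak solutions to the 3d Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seregin, and later Wang and Wu, showed that a suitable weak solution is regular at a point if a scaled norm of one directional derivative of the velocity, or of the horizontal vorticity, is small there, provided that a scaled norm of the full gradient or vorticity stays bounded. We remove the boundedness assumption for the scaled $L^q_tL^p_x$ norms with $p,q\ge2$, $(p,q)\ne(2,2)$. For $q>2$ we also prove that a bound of any size on these partial components implies a bound on the scaled energy of the whole solution.
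\end{abstract}

\noindent{\bf MSC(2020):} 35Q30, 35B65.\\
{\bf Keywords:} Navier-Stokes equations, suitable weak solutions, anisotropic regularity criteria.

\section{Introduction}

This paper deals with interior regularity for the incompressible 3d Navier-Stokes equations
\begin{equation}\label{NS}
u_t-\nu\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0,
\end{equation}
with velocity $u$ and pressure $\Pi$. The viscosity is $\nu=1$ unless we say otherwise.

\begin{definition}[Suitable weak solutions]
A distributional solution $(u,\Pi)$ of \eqref{NS} in a space-time cylinder is suitable if $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $\Pi\in L^{3/2}$, and
\[
\int|u(t)|^2\phi+2\nu\int^t\!\!\int|\nabla u|^2\phi\le\int^t\!\!\int|u|^2(\phi_t+\nu\Delta\phi)+(|u|^2+2\Pi)u\cdot\nabla\phi
\]
for a.e.\ $t$ and all smooth $\phi\ge0$ vanishing near the parabolic boundary.
\end{definition}

Write $\omega=\curl u$, $\omega_h=(\omega_1,\omega_2)$, $B(r)=\{|x|<r\}$ and $Q(r)=B(r)\times(-r^2,0)$. The origin is regular if $u$ is bounded in some $Q(r)$. We use the scale-invariant quantities
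\begin{gather*}
G_{p,q}(f,r)=r^{2-\frac3p-\frac2q}\|f\|_{L^q(-r^2,0;L^p(B(r)))},\\
E(u,r)=\sup_{-r^2<t<0}\frac1r\int_{B(r)}|u|^2,\qquad E_*(u,r)=\frac1r\iint_{Q(r)}|\nabla u|^2 .
\end{gather*}

By the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}, the origin is regular if $\limsup_{r\to0}E_*(u,r)$ is small. Tian and Xin \cite{TX} replaced $\nabla u$ by $\omega$, and Gustafson, Kang and Tsai \cite{GKT} treated general exponents. Seregin \cite{Se} asked how far such conditions can be reduced, and proved regularity when
\begin{equation}\label{ser}
\limsup_{r\to0}G_{2,2}(\nabla u,r)\le M,\qquad \liminf_{r\to0}G_{2,2}(\partial_3u,r)\le\eps(M).
\end{equation}
Wang and Wu \cite{WW} obtained the vorticity criterion
\begin{equation}\label{ww}
\limsup_{r\to0}G_{p,q}(\omega,r)\le M,\qquad \liminf_{r\to0}G_{p,q}(\omega_h,r)\le\eps(M),
\end{equation}
for $2\le3/p+2/q<3$, $p,q>1$. They also gave a one-component analogue, and an unconditional criterion involving the two derivatives $\partial_1u$, $\partial_2u$. For other results of the form \eqref{ser}, \eqref{ww} see \cite{WZ,KN,KO}.

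The first condition in \eqref{ser} and \eqref{ww} is a Type I bound on the whole solution. It supplies the compactness on which the proofs rest. The criteria for $\omega_h$ or $\partial_3u$ that we know without such a bound require Serrin-type integrability, or a Lorentz or logarithmic variant of it, in a full neighborhood or in the whole space. See Chae, Kang and Lee \cite{CKL} for $\omega_h$, and \cite{KZ,KRZ,CFZ,CLQ,KO} for $\partial_3u$.

Our first result shows that smallness at one point is enough by itself.

\begin{theorem}\label{th1}
Let $2\le p,q\le\infty$ and $(p,q)\ne(2,2)$. There is $\eps_1=\eps_1(p,q)>0$ with the following property. Let $(u,\Pi)$ be a suitable weak solution in $Q(1)$, and let $f=\omega_h$ or $f=\partial_3u$. If
\[
\limsup_{r\to0}G_{p,q}(f,r)\le\eps_1,
\]
then $(0,0)$ is a regular point.
\end{theorem}

When $q>2$, the Type I bound is a consequence of a bound on $f$ alone.

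\begin{theorem}\label{th2}
Let $2\le p\le\infty$, $2<q\le\infty$ and $M>0$. Let $(u,\Pi)$ be a suitable weak solution in $Q(1)$, let $f=\omega_h$ or $f=\partial_3u$, and assume $\limsup_{r\to0}G_{p,q}(f,r)\le M$. Then
\begin{equation}\label{typeI}
\limsup_{r\to0}\big(E(u,r)+E_*(u,r)\big)\le C(M,p,q).
\end{equation}
Moreover, there is $\eps_2=\eps_2(M,p,q)>0$ such that $(0,0)$ is regular if in addition $\liminf_{r\to0}G_{p,q}(f,r)\le\eps_2$.
\end{theorem}

For these exponents, therefore, $\omega$ may be replaced by $\omega_h$ in the first condition of \eqref{ww}. The choice $(p,q)=(2,3)$ gives a pointwise statement.

\begin{coro}
If $|\omega_h|$ or $|\partial_3u|$ is at most $M/(|x|^2+|t|)$ near the origin, then \eqref{typeI} holds. If $M$ is below an absolute constant, the origin is regular.
\end{coro}

The most natural statement would be Theorem \ref{th1} with $p=q=2$. We do not prove it, although we reach every other pair with $p,q\ge2$. We also do not treat $p<2$, $q<2$, or conditions on one velocity component.

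Here is the idea of the proof. A flow with small $\partial_3u$ is nearly two-dimensional, and the $L^m$ estimate for two-dimensional vorticity is uniform in the Reynolds number. This estimate cannot be run in a full ball, because singular points may accumulate at the origin. We run it near one horizontal plane, chosen by the maximal theorem. The smallness of $\partial_3u$ transfers the resulting bound to a smaller ball, where we choose a new plane. Each such step halves the Reynolds number. The time scale is adapted to the size of the solution, as in the intrinsic scaling of DiBenedetto \cite{DiB}. Regular slabs were used earlier by Lei and Ren \cite{LR}, who found exponentially thin ones for arbitrary suitable weak solutions. Under our hypothesis the slab has the viscous thickness.

Section 2 collects notation and preliminary lemmas. Section 3 proves the estimate near a plane. Section 4 contains the iteration and the proofs of the theorems. A linear estimate is proved in the Appendix.

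\section{Notations and auxiliary lemmas}

We write $x=(x_h,x_3)$ and $u_h=(u_1,u_2)$. Let $D(y,r)\subset\mathbb R^2$ be the disc with center $y$ and radius $r$, and put
\[
Z(y,r)=D(y,r)\times(-r,r),\qquad \cZ(r)=Z(0,r)\times(-r,0).
\]
The center is omitted when it is $0$. In $L^aL^b$ the first exponent refers to time. The Riesz transforms in $\mathbb R^3$ are $\RR_i$, and $\RR\RR Y=\RR_i\RR_jY_{ij}$. We set $\curl_hV=\partial_1V_2-\partial_2V_1$. For a fixed $m\in(2,3]$ put $\gamma=1-2/m\in(0,1/3]$ and
\[
\|f\|_{X(r)}^2=\int_{-r}^0\int_{-r}^r\|f(\cdot,x_3,t)\|_{L^m(D(r))}^2\,dx_3\,dt .
\]
Constants $C,c$ may depend on the exponents, but never on $\nu$.

We use the following known results.

\begin{lemma}\label{known}
Let $\nu=1$.
\begin{enumerate}
\item[(i)] \cite{CKN,Lin} There is $\eps_0\in(0,1)$ such that a suitable weak solution with $\iint_{Q(1)}|u|^3+|\Pi|^{3/2}\le\eps_0$ is bounded in $Q(1/2)$. Every suitable weak solution is continuous off a relatively closed singular set of one-dimensional Hausdorff measure zero.
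\item[(ii)] \cite[Theorem 1]{Va}, \cite{Serrin} Let $s>1$. If a suitable weak solution has sufficiently small norms $\|u\|_{L^\infty L^2}$, $\|\nabla u\|_{L^2L^2}$, $\|\Pi\|_{L^sL^1}$ on $Q(2)$, depending on $s$, then $|u|\le1$ in $Q(1/2)$ and $|\nabla^ku|\le C_k$ in $Q(1/4)$.
\item[(iii)] \cite[Chapter 4]{SeB} If $w_t-\Delta w+\nabla P=F$, $\Div w=0$ in $Q(1)$ and $1<a,b<\infty$, then
\[\|\nabla^2w\|_{L^aL^b(Q(1/2))}\le C\big\||F|+|w|+|\nabla w|+|P|\big\|_{L^aL^b(Q(1))}.\]
\item[(iv)] \cite{Liz} The operators $\RR_i\RR_j$ are bounded on $L^2_{x_3}L^m_{x_h}(\mathbb R^3)$.
\end{enumerate}
\end{lemma}

Ladyzhenskaya's inequality on each horizontal disc gives
\begin{equation}\label{lady}
\int_{Z(L)}|a||b|^2\le C_L\|a\|_{L^\infty_{x_3}L^2_{x_h}(Z(L))}\|b\|_{L^2(Z(L))}\|b\|_{H^1(Z(L))}.
\end{equation}

The next lemma reduces $\omega_h$ to $\partial_3u$.

\begin{lemma}\label{bs}
Let $2\le p<\infty$, $q\ge2$ and $\limsup_{r\to0}G_{p,q}(\omega_h,r)\le M$. Then $\limsup_{r\to0}G_{p,q}(\partial_3u,r)\le CM$, and for $0<\lambda\le1/2$,
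\[
\liminf_{r\to0}G_{p,q}(\partial_3u,r)\le C\lambda^{-1/2}\liminf_{r\to0}G_{p,q}(\omega_h,r)+C\lambda M .
\]
\end{lemma}
\begin{proof}
We have $\Delta\partial_3u=-\curl\partial_3\omega$ and $\partial_3\omega_3=-\partial_1\omega_1-\partial_2\omega_2$. So in $B(r)$ the field $\partial_3u$ is a Calder\'on-Zygmund transform of $1_{B(r)}\omega_h$ plus a harmonic field. In $B(r/2)$ the harmonic field is at most $C_r(\|u\|_{L^2}+\|\omega_h\|_{L^p(B(r))})$. Hence $G_{p,q}(\partial_3u,r)$ is finite for small $r$. The interior estimate for harmonic functions then gives
\[
G_{p,q}(\partial_3u,\lambda r)\le C\lambda^{2-\frac3p-\frac2q}G_{p,q}(\omega_h,r)+C\lambda^{2-\frac2q}G_{p,q}(\partial_3u,r).
\]
The two exponents are at least $-1/2$ and $1$. Iteration with a fixed small $\lambda$ proves the first claim, and the second follows from the same inequality.
\end{proof}

For a solution with viscosity $1$, and for $0<\rho\le1/8$, $0<\nu\le1$, define
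\[
u^{\rho,\nu}(x,t)=\nu\rho\,u(\rho x,\nu\rho^2t),\qquad \Pi^{\rho,\nu}(x,t)=\nu^2\rho^2\,\Pi(\rho x,\nu\rho^2t).
\]
This is a suitable weak solution in $\cZ(4)$ with viscosity $\nu$, and
\begin{equation}\label{scale}
\|\partial_3u^{\rho,\nu}\|_{L^qL^p(\cZ(2))}\le C\nu^{1-1/q}G_{p,q}(\partial_3u,3\rho).
\end{equation}

\begin{definition}
A suitable weak solution in $\cZ(4)$ with viscosity $\nu\in(0,1]$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\iint_{\cZ(4)}|u|^3+|\Pi-c(t)|^{3/2}\le\eps_0$ for some function $c(t)$;
\item[(A2)] there is a field $V(x_h,t)\in\mathbb R^3$ on $D(4)\times(-4,0)$ with
\[|V|\le1,\qquad \sup_t\|\curl_hV\|_{L^m(D(4))}\le1,\qquad \|u-V\|_{X(4)}\le\sqrt\nu .\]
\end{enumerate}
\end{definition}

By the local energy inequality, (A1) implies
\begin{equation}\label{energy}
\sup_{-3<t<0}\int_{Z(3)}|u|^2+\nu\iint_{\cZ(3)}|\nabla u|^2\le C.
\end{equation}

The last lemma trades time integrability for space integrability.

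\begin{lemma}\label{interp}
For every $q>2$ there are $m\in(2,3]$, $\alpha>0$ and $\beta\in(0,1)$ such that, whenever $u^{\rho,\nu}$ satisfies \textup{(A1)},
\[
\|\partial_3u^{\rho,\nu}\|_{X(2)}\le C\nu^{\frac12+\alpha}G_{2,q}(\partial_3u,3\rho)^{1-\beta}.
\]
\end{lemma}
\begin{proof}
Let $w=u^{\rho,\nu}$. By \eqref{energy}, the norms of $w$ in $L^3L^{18/5}$ and of $\nabla w$ in $L^2L^2$ on $\cZ(3)$ are bounded by powers of $1/\nu$. So is the norm of $w\cdot\nabla w$ in $L^{6/5}L^{9/7}$. Cover $\cZ(2)$ by $O(\nu^{-3/2})$ cylinders of radius $c\sqrt\nu$ and duration $c^2$, and apply the rescaled Lemma \ref{known}(iii) in each. With Sobolev's inequality this gives $\|\nabla w\|_{L^{6/5}L^{9/4}(\cZ(2))}\le C\nu^{-k}$ for an absolute $k$.

Interpolate this bound, with weight $\beta$, against \eqref{scale} for $p=2$. Take $\beta>0$ so small that
\[
\frac{1-\beta}q+\frac{5\beta}6\le\frac12,\qquad \alpha:=\Big(1-\frac1q\Big)(1-\beta)-k\beta-\frac12>0 .
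\]
The resulting space exponent, given by $1/m=(1-\beta)/2+4\beta/9$, lies in $(2,3]$.
\end{proof}

\section{Estimates near a good plane}

The theorems rest on the following proposition.

\begin{proposition}\label{plane}
Let $(u,\Pi)$ be admissible with viscosity $\nu$, and let $\|\partial_3u\|_{X(2)}\le\sqrt\nu$. There is a field $V'(x_h,t)$ on $D(1/2)\times(-1/2,0)$ such that
\[
|V'|\le C_0,\qquad \sup_t\|\curl_hV'\|_{L^m(D(1/2))}\le C_0,
\]
and $|u-V'|\le\int_{-1}^1|\partial_3u|\,dx_3$ a.e.\ in $\cZ(1/2)$. The constant $C_0$ depends only on $m$.
\end{proposition}

By Lemma \ref{known}(i), almost every plane $x_3=a$ contains no singular point with $t<0$. By the weak type maximal inequality, we may choose such an $a\in(-1/2,1/2)$ for which
\begin{equation}\label{good}
\frac1\ell\int_{a-\ell}^{a+\ell}\int_{-2}^0\|\partial_3u(\cdot,x_3,t)\|_{L^m(D(2))}^2\,dt\,dx_3\le C\nu\qquad(0<\ell\le1/2).
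\end{equation}
For the rest of this section we translate so that $a=0$. The trace $U(x_h,t)=u(x_h,0,t)$ is continuous for $t<0$. With $g_\ell=\ell^{-1}\int_{-\ell}^\ell|\partial_3u|\,dx_3$ we have
\begin{equation}\label{g}
\|g_\ell\|_{L^2(-2,0;L^m(D(2)))}\le C\sqrt\nu,\qquad |u-U|\le\ell g_\ell\quad\text{for }|x_3|\le\ell .
\end{equation}

In the next three lemmas we assume, with $N=8/\gamma$, that
\begin{equation}\label{stand}
\begin{gathered}
0<\delta\le\tfrac1{32},\qquad W\ge C_1\delta^{-N},\\
|U|\le W\ \text{ on }\ D(y_0,8\delta)\times[t_0-8\delta,t_0]\subset D(2)\times(-2,0).
\end{gathered}
\end{equation}
We put $r=\eta\nu/W$, where $\eta\in(0,1)$ is fixed in Lemma \ref{slab}. The large constant $C_1=C_1(m)$ is chosen last. Since $r\le\delta^N/C_1$, we may take $r$ and $r/\delta$ as small as we wish. Also $r\le\nu$ and $\delta^{-1}\le r^{-\gamma/8}$.

For $|y-y_0|\le4\delta$, let $\phi\in C_0^\infty(Z(y,4\delta))$ be a standard cut-off equal to $1$ on $Z(y,3\delta)$, and write
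\begin{equation}\label{press}
\Pi=\RR\RR(\phi\,u\otimes u)+\Pi_*.
\end{equation}
Then $\Pi_*$ is harmonic in $Z(y,3\delta)$, and (A1) gives $\|\nabla\Pi_*\|_{L^{3/2}L^\infty}\le C\delta^{-3}$ on $Z(y,2\delta)$.

We first show that a bound on the trace controls the solution in a slab.

\begin{lemma}\label{slab}
Let $\eta=\eta(m)$ be small, $|y-y_0|\le4\delta$ and $t_0-4\delta\le t\le t_0$. At the points $(y,x_3,t)$ with $|x_3|\le r/8$, the solution is smooth in space and $|u|+r|\nabla u|\le CW$. Moreover,
\begin{equation}\label{time}
|U(y,t)-U(y,t')|\le CW\big(\nu r^{-2}(t-t')+r^\gamma\big)\quad\text{if }0\le t-t'\le\frac{r^2}{64\nu}.
\end{equation}
\end{lemma}
\begin{proof}
Set $w(x,\tau)=\frac r\nu u((y,0)+rx,\,t+r^2\tau/\nu)$, and let $P$ be the corresponding pressure. The viscosity is now $1$. The trace $w^0=w|_{x_3=0}$ satisfies $|w^0|\le\eta$ for $|x_h|<4\delta/r$. Fix an integer $n\ge1+3/\gamma$ and put $L_*=4^{n+1}$. All time integrals below lie in $(-L_*^2,0)$, and the constants do not depend on $\eta$. By \eqref{good} and H\"older's inequality,
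\begin{equation}\label{small}
\iint_{Z(R)}|\partial_3w|^2\le CR(Rr)^{2\gamma}\qquad(1\le R\le4\delta/r).
\end{equation}
By \eqref{energy} and $r\le\nu$, both $\sup_\tau\int|w|^2$ and $\iint|\nabla w|^2$ over $Z(4\delta/r)$ are at most $Cr^{-3}$.

For $4\le L\le L_*$ let
\[A(L)=\sup_{-L^2<\tau<0}\int_{Z(L)}|w|^2+\int_{-L^2}^0\int_{Z(L)}|\nabla w|^2 .\]
We use $|w|^3\le|w-w^0||w|^2+\eta|w|^2$ together with \eqref{lady} and \eqref{small}. On $Z(L)\times(-L^2,0)$ this gives
\begin{equation}\label{cubic}
\iint|w|^2\le C(\eta^2+r^{2\gamma}),\qquad \iint|w|^3\le C\big(\eta^2+r^\gamma+r^\gamma A(L)\big).
\end{equation}

Write $P=P_1+P_2$ with $P_1=\RR\RR(1_{Z(L)}w\otimes w)$. By \eqref{press}, on $Z(L/2)$ we have $|\nabla P_2|\le C\eta^2+b_1(\tau)+b_2(\tau)$, where
\[
b_1=C\sum_{j\ge0}2^{-4j}\int_{Z(2^jL)\cap Z(4\delta/r)}|w-w^0|^2
\]
and $b_2$ is the supremum of the rescaled $|\nabla\Pi_*|$. From \eqref{small},
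\[\|b_1\|_{L^1}\le C\sum_j2^{-j}(2^jr)^{2\gamma}\le Cr^{2\gamma}.\]
Also $\|b_1\|_{L^\infty}\le Cr^{-3}$, and
\[\|b_2\|_{L^{3/2}}\le Cr^{1/3}(r/\nu)^{4/3}\delta^{-3}\le Cr^{1/3}.\]
Hence $b=b_1+b_2$ satisfies $\|b\|_{L^s}\le Cr^\gamma$ for some $s=s(m)\in(1,3/2]$.

In the local energy inequality we estimate $P_1$ by the Calder\'on-Zygmund theorem and integrate the $P_2$ term by parts. With \eqref{cubic} we get, for $16\le L\le L_*$,
\[
A(L/4)\le C\big(\eta^2+r^\gamma+r^\gamma A(L)\big).
\]
Since $A(L_*)\le Cr^{-3}$, $n$ iterations give $A(4)\le C(\eta^2+r^\gamma)$. Taking $L=4$ above, we also find
\[\|P-P_2(0,\tau)\|_{L^sL^1(Q(2))}\le C(\eta^2+r^\gamma)^{2/3}.\]
For small $\eta$ and $r$, Lemma \ref{known}(ii) bounds $w$ and its spatial derivatives in $Q(1/4)$. It follows that $|\nabla P_1|\le C$ in $Q(1/8)$, so $|\partial_\tau w|\le C+b$ there. Scaling back proves the lemma.
\end{proof}

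From now on constants may depend on $\eta$. Let $\ell_0=\sigma r$ with $\sigma\le1/16$. A bar will denote the average in $x_3$ against $\ell_0^{-1}\chi(x_3/\ell_0)$, where $\chi\in C_0^\infty(-1,1)$, $\chi\ge0$ and $\int\chi=1$. Write $\bar u=(v,\vartheta)$ with $v\in\mathbb R^2$, and put $\zeta=\curl_hv$, $g=g_{\ell_0}$. By Lemma \ref{slab} we can fix $\sigma=\sigma(m)$ so that, on $D(y_0,4\delta)\times[t_0-4\delta,t_0]$,
\begin{equation}\label{bar}
|\bar u-U|\le W/100,\qquad|\bar u|\le2W,\qquad|\nabla\bar u|\le CW/r .
\end{equation}
Averaging \eqref{NS} gives
\begin{equation}\label{avg}
\bar u_t+v\cdot\nabla_h\bar u-\nu\Delta_h\bar u+\overline{\nabla\Pi}=F,
\end{equation}
where
\[F=-\overline{(u_h-v)\cdot\nabla_hu}-\overline{u_3\partial_3u}+\nu\overline{\partial_3^2u}.\]
We have $|u_h-v|\le\ell_0g$ for $|x_3|\le\ell_0$, and $|\overline{\partial_3^2u}|\le Cg/\ell_0$. Together with Lemma \ref{slab}, (A2) and the bound on $\partial_3u$, this yields
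\begin{equation}\label{F}
|F|\le CWg,\qquad|\Div v|\le Cg,\qquad\|\bar u-V\|_{L^2(-2,0;L^m(D(2)))}\le C\sqrt\nu .
\end{equation}

Set $T=\delta/(16W)$, $J=(t_0-T,t_0)$ and $\Omega=D(y_0,2\delta)$. Space-time norms below are taken over $\Omega\times J$. The following estimate is proved in the Appendix.

\begin{lemma}\label{linear}
Let $m\le s<\infty$. Suppose that $|\xi|\le r^{-3}$, $\nabla\xi\in L^\infty$, $\xi_t\in L^1L^\infty$, $\xi(\cdot,t_0-T)=0$ and
\[
\xi_t+v\cdot\nabla\xi-\nu\Delta\xi=-\kappa\,\xi\Div v+S_0+S+\Div H\quad\text{in }\Omega\times J,
\]
where either $\kappa=0$, or $\kappa=1$ and $S_0=0$. Then, with $K=\|S_0\|_{L^1L^\infty}$,
\[
\sup_J\|(|\xi|-K)_+\|_{L^s(D(y_0,\delta))}\le C_s\big(\|S\|_{L^1L^s}+\nu^{-1/2}\|H\|_{L^2L^s}+r\big).
\]
\end{lemma}

\begin{lemma}\label{improve}
We have $\|\zeta(t_0)\|_{L^m(D(y_0,\delta))}\le CW/\delta$ and $|U(y_0,t_0)|\le W/4$.
\end{lemma}
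\begin{proof}
Let $\psi(t)$ increase linearly from $0$ to $1$ on $[t_0-T,t_0-T/2]$, and equal $1$ afterwards.

\emph{Step 1: the vorticity.} By \eqref{avg}, $\xi=\psi\zeta$ solves
\[
\xi_t+v\cdot\nabla\xi-\nu\Delta\xi=-\xi\Div v+\psi'\curl_hV+\curl_h\big(\psi F+\psi'(\bar u-V)\big).
\]
By (A2), the second term on the right has $L^1L^m$ norm at most $1$. By \eqref{g} and \eqref{F}, the field in the last term has $L^2L^m$ norm at most $C\sqrt\nu\,W/\delta$. Lemma \ref{linear} with $s=m$ gives
\begin{equation}\label{zeta}
\|\zeta(t)\|_{L^m(D(y_0,\delta))}\le CW/\delta\qquad(t_0-T/2\le t\le t_0).
\end{equation}

\emph{Step 2: the horizontal velocity.} By \eqref{time}, there is $c_1>0$ such that $|U(y_0,t)-U(y_0,t_0)|\le W/100$ on $J'=[t_0-c_1r^2/\nu,t_0]$. This interval lies in $[t_0-T/2,t_0]$. Let $\ell=(c_2\delta)^{1/\gamma}$ with $c_2$ small; for large $C_1$ we have $\ell_0\le\ell\le\delta$. By \eqref{g}, we can pick $t\in J'$ at which \eqref{energy} holds and
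\[\|g(t)\|_{L^m}+\|g_\ell(t)\|_{L^m}\le C\sqrt\nu\,|J'|^{-1/2}\le CW.\]
The interior div-curl estimate and Morrey's inequality give
\[
|v(y_0,t)|\le C\ell^\gamma\big\||\zeta|+|\Div v|\big\|_{L^m(D(y_0,\ell))}+C\ell^{-2}\int_{D(y_0,\ell)}|v| .
\]
Since $|v|\le|u|+\ell g_\ell$ for $|x_3|\le\ell$, the last term is at most $C\ell^{-3/2}+C\ell^\gamma W$. With \eqref{zeta} we obtain
\[
|v(y_0,t)|\le Cc_2W+C(c_2\delta)^{-3/(2\gamma)}\le W/50,
\]
on choosing first $c_2$ and then $C_1$. By \eqref{bar}, $|U_h(y_0,t_0)|\le W/25$.

\emph{Step 3: the vertical pressure gradient.} Use \eqref{press} with $y=y_0$ to write
\[
\partial_3\Pi=\partial_3\Pi_*+\RR\RR(u\otimes u\,\partial_3\phi)+\RR\RR Y,\qquad Y=\phi\,\partial_3(u\otimes u).
\]
The averages of the first two terms have $L^1L^\infty$ norm at most $C\delta^{-4}$. Put $\ell_j=2^j\ell_0$. Split $Y$ into the part $Y_1$ where $|x_3|<\ell_1$ and the parts $Y_j$, $j\ge2$, where $\ell_{j-1}\le|x_3|<\ell_j$. At most $C|\log r|$ parts are nonzero.

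Lemma \ref{slab} gives $|Y_1|\le CW|\partial_3u|$. Hence, by Lemma \ref{known}(iv) and \eqref{good},
\[
\|\overline{\RR\RR Y_1}\|_{L^2L^m}\le C\ell_0^{-1/2}\|Y_1\|_{L^2_tL^2_{x_3}L^m_{x_h}}\le CW\sqrt\nu .
\]
For $j\ge2$ we have $|Y_j|\le C(W+\ell_jg_{\ell_j})|\partial_3u|$. With $k_j=(|x_h|+\ell_j)^{-3}$ and convolution in $x_h$,
\[
|\overline{\RR\RR Y_j}|\le Ck_j*\Big(1_{D(y_0,4\delta)}\big(W\ell_jg_{\ell_j}+\ell_j^2g_{\ell_j}^2\big)\Big).
\]
Since $\|k_j\|_{L^1}\le C/\ell_j$, the first contribution has $L^2L^m$ norm at most $CW\sqrt\nu$. Since $\|k_j\|_{L^{(m/2)'}}\le C\ell_j^{-1-4/m}$, the second has $L^1L^\infty$ norm at most $C\nu\ell_j^{1-4/m}$. As $m<4$, the latter bounds sum to at most $C\nu r^{1-4/m}\le CWr^{2\gamma}$.

\emph{Step 4: the vertical velocity.} The function $\xi=\psi\vartheta$ solves
\[
\xi_t+v\cdot\nabla\xi-\nu\Delta\xi=\psi(F_3-\overline{\partial_3\Pi})+\psi'V_3+\psi'(\vartheta-V_3).
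\]
By Step 3 and \eqref{F}, the right side is $S_1+S_2$ with
\begin{gather*}
\|S_1\|_{L^1L^\infty}\le C\delta^{-4}+CWr^{2\gamma},\\
\|S_2\|_{L^2L^m}\le CW\sqrt\nu\,(\delta^{-1}+|\log r|)\le CW\sqrt\nu\,r^{-\gamma/8}.
\end{gather*}
Extend $S_2$ by zero. Let $S_3$ be its radial mollification in $x_h$ at scale $\lambda=\sqrt{\nu T}\le C\sqrt r$. Then $S_2=S_3+\Div H$, where $H$ is the convolution of $S_2$ with a kernel bounded by $C|x_h|^{-1}1_{\{|x_h|\le\lambda\}}$. H\"older's inequality gives
\[
\|S_3\|_{L^1L^\infty}+\nu^{-1/2}\|H\|_{L^2L^\infty}\le C\lambda^\gamma\nu^{-1/2}\|S_2\|_{L^2L^m}\le CWr^{\gamma/4}.
\]
Apply Lemma \ref{linear} with $\kappa=0$, $S_0=S_1+S_3$, $S=0$ and $s=16/\gamma$. For large $C_1$ we have $K\le W/100$, so
\[
\|(|\vartheta(t_0)|-W/100)_+\|_{L^s(D(y_0,\delta))}\le CWr^{\gamma/4}.
\]
If $|\vartheta(y_0,t_0)|\ge W/50$, the gradient bound in \eqref{bar} would make the left side at least $cWr^{2/s}=cWr^{\gamma/8}$. This is impossible for small $r$. Hence $|U_3(y_0,t_0)|\le3W/100$, and Step 2 completes the proof.
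\end{proof}

\begin{proof}[Proof of Proposition \ref{plane}]
Let $d(y,t)=\min\{3/2-|y|,\,3/2+t\}$ and fix $t_1\in(-1,0)$. Let $(y_0,t_0)$ maximize $d^N|U|$ over $|y|\le3/2$, $-3/2\le t\le t_1$. We may assume that the maximum is positive. Put $\delta=d(y_0,t_0)/(16N)$ and $W=2|U(y_0,t_0)|$.

On $D(y_0,8\delta)\times[t_0-8\delta,t_0]$ we have $d\ge(1-\frac1{2N})d(y_0,t_0)$, and therefore $|U|\le W$. If $W\ge C_1\delta^{-N}$, Lemma \ref{improve} gives $W/2\le W/4$, which is false. So $d^N|U|\le C$, independently of $t_1$. In particular $|U|\le C$ on $D(1)\times(-1,0)$.

Now \eqref{stand} holds with $\delta=1/32$ and one constant $W=W(m)$ at every $(y_0,t_0)\in D(1/2)\times(-1/2,0)$. Take $V'=\bar u$ for this $W$. Its bounds follow from \eqref{bar} and Lemma \ref{improve}. In the original coordinates $V'$ is an average of $u$ over heights in $(-1,1)$, which gives the bound on $u-V'$.
\end{proof}

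\section{Proofs of Theorems \ref{th1} and \ref{th2}}

Proposition \ref{plane} lets us pass to a smaller scale while doubling the viscosity.

\begin{proposition}\label{step}
There are $\theta,\eps_*\in(0,1)$, depending only on $m$, with the following property. If $u^{\rho,\nu}$ is admissible and $\|\partial_3u^{\rho,\nu}\|_{X(2)}\le\eps_*\sqrt\nu$, then $u^{\theta\rho,\nu'}$ is admissible for every $\nu'$ with $\nu\le\nu'\le\min\{2\nu,1\}$.
\end{proposition}
\begin{proof}
Write $(u,\Pi)$ for the first solution and $(\tilde u,\tilde\Pi)$ for the second. With $\mu=\theta\nu'/\nu\in[\theta,2\theta]$,
\[
\tilde u(x,t)=\mu\,u(\theta x,\theta\mu t),\qquad\tilde\Pi(x,t)=\mu^2\Pi(\theta x,\theta\mu t).
\]
Let $\theta\le1/16$, take $V'$ from Proposition \ref{plane}, and set $\tilde V=\mu V'(\theta x_h,\theta\mu t)$. Then
\[
|\tilde V|\le2\theta C_0,\qquad\|\curl_h\tilde V\|_{L^m(D(4))}\le2\theta C_0,\qquad\|\tilde u-\tilde V\|_{X(4)}\le C_\theta\eps_*\sqrt\nu .
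\]

For (A1), note that $|u-V'|^3\le2|u-V'|(|u|^2+C_0^2)$. By \eqref{lady} and \eqref{energy},
\[
\iint_{\cZ(1/2)}|u-V'|^3\le C\|\partial_3u\|_{L^2(\cZ(1))}\,\nu^{-1/2}\le C\eps_* .
\]
Write $\Pi-c(t)=\Pi_1+\Pi_2+\Pi_3$, where
\[
\Pi_1=\RR\RR(1_{Z(1/2)}V'\otimes V'),\qquad\Pi_2=\RR\RR\big(1_{Z(1/2)}(u\otimes u-V'\otimes V')\big).
\]
Then $\sup_t\|\Pi_1\|_{L^3}\le C$ and $\iint|\Pi_2|^{3/2}\le C\eps_*^{1/2}$. The remainder $\Pi_3$ is harmonic in $Z(1/2)$ and bounded in $L^{3/2}(\cZ(1/2))$. Over $Z(4\theta)\times(-4\theta\mu,0)$ we therefore have
\[
\iint|V'|^3\le C\theta^5,\qquad\iint|\Pi_1|^{3/2}\le C\theta^{7/2},\qquad\iint|\Pi_3-\Pi_3(0,t)|^{3/2}\le C\theta^{9/2}.
\]
The change of variables multiplies these integrals by $\mu^2\theta^{-4}\le4\theta^{-2}$. So, for a suitable $\tilde c(t)$,
\[
\iint_{\cZ(4)}|\tilde u|^3+|\tilde\Pi-\tilde c(t)|^{3/2}\le C\theta^{3/2}+C\theta^{-2}\eps_*^{1/2}.
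\]
Choosing $\theta$ small and then $\eps_*$ small gives (A1) and (A2).
\end{proof}

Two observations start and end the iteration. First, for each fixed $\rho\le1/8$,
\begin{equation}\label{start}
u^{\rho,\nu}\text{ is admissible for all sufficiently small }\nu .
\end{equation}
Indeed, the integral in (A1) with $c=0$ is $O(\nu^2)$. Condition (A2) holds with $V=0$, because
\[\|u^{\rho,\nu}\|_{X(4)}\le C_\rho\sqrt\nu\,\|u\|_{L^2(-4\nu\rho^2,0;L^3(B(1)))}=o(\sqrt\nu).\]
Second, if some $u^{\rho,1}$ is admissible, then the origin is regular by Lemma \ref{known}(i).

\begin{proof}[Proof of Theorem \ref{th2}]
By H\"older's inequality and Lemma \ref{bs}, it suffices to treat $p=2$ and $f=\partial_3u$. Take $m,\alpha,\beta$ and $C$ from Lemma \ref{interp}, and fix $\nu_0\in(0,1]$ with $C\nu_0^\alpha(2M)^{1-\beta}\le\eps_*$. Choose $\rho_0\le1/8$ so that $G_{2,q}(\partial_3u,3\rho)\le2M$ for $\rho\le\rho_0$. Then Proposition \ref{step} applies to every admissible $u^{\rho,\nu}$ with $\rho\le\rho_0$ and $\nu\le\nu_0$.

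Start from \eqref{start} at $\rho_0$. Double the viscosity until it reaches $\nu_0$, and keep it fixed afterwards. We obtain $\rho_1>0$ such that $u^{\theta^k\rho_1,\nu_0}$ is admissible for all $k\ge0$. For small $r$, choose $\rho=\theta^k\rho_1$ with $\theta\sqrt{\nu_0}\,\rho<r\le\sqrt{\nu_0}\,\rho$. Scaling \eqref{energy} back gives
\[E(u,r)+E_*(u,r)\le C\theta^{-1}\nu_0^{-5/2},\]
which proves \eqref{typeI}.

For the second claim, fix $n$ with $2^n\nu_0\ge1$. Take a small $r$ with $G_{2,q}(\partial_3u,r)\le2\eps_2$, and then $\rho=\theta^k\rho_1$ with $\theta r<3\rho\le r$. For $0\le j\le n$,
\[G_{2,q}(\partial_3u,3\theta^j\rho)\le2\theta^{-(n+1)/2}\eps_2 .\]
If $\eps_2$ is small in terms of $n$, Lemma \ref{interp} allows $n$ further applications of Proposition \ref{step}, starting from $u^{\rho,\nu_0}$. These raise the viscosity to $1$, so the origin is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
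For $q>2$ this follows from Theorem \ref{th2} with $M=1$. Let $q=2$, so that $p>2$, and put $m=\min\{p,3\}$. By H\"older's inequality and Lemma \ref{bs}, we may assume $p=m$ and $f=\partial_3u$. By \eqref{scale}, for all small $\rho$ and all $\nu\le1$,
\[
\|\partial_3u^{\rho,\nu}\|_{X(2)}\le C\sqrt\nu\,G_{m,2}(\partial_3u,3\rho)\le2C\eps_1\sqrt\nu\le\eps_*\sqrt\nu,
\]
provided $\eps_1$ is small. Starting from \eqref{start}, finitely many applications of Proposition \ref{step} raise the viscosity to $1$. Hence the origin is regular.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{linear}]
Let $\varphi_0$ equal $1$ on $(-\infty,1]$, vanish on $[3/2,\infty)$, and be linear in between. Set
\[
\varphi=\varphi_0\Big(\frac{|x_h-y_0|+8W(t-t_0)}\delta\Big),\qquad\Theta=\varphi^n,\qquad n=8s+4 .
\]
For $t\in J$, the weight $\Theta$ equals $1$ on $D(y_0,\delta)$ and vanishes outside $\Omega$. Since $|v|\le2W$, we have $\Theta_t+v\cdot\nabla\Theta\le-6W|\nabla\Theta|$.

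Put $e=\big(\pm\xi-\int_{t_0-T}^t\|S_0\|_{L^\infty}\big)_+$ and $\Phi=\Theta^{1/2}e^{s/2}$. Testing the equation with $\pm s\Theta e^{s-1}$ and using Young's inequality, we get
\begin{multline*}
\frac d{dt}\|\Phi\|_{L^2}^2+c\nu\|\nabla\Phi\|_{L^2}^2+6W\int|\nabla\Theta|e^s\\
\le C\nu\int\frac{|\nabla\Theta|^2}\Theta e^s+C\int g\Phi^2+C\int\Theta\big(e^{s-1}|S|+\nu^{-1}e^{s-2}|H|^2\big).
\end{multline*}

We have $\nu|\nabla\Theta|^2/\Theta\le CWr(\delta\varphi)^{-1}|\nabla\Theta|$. So the first term on the right is absorbed by the left side on the set $\varphi\ge C'r/\delta$, with $C'$ large. On the remaining set it contributes at most $C\delta^{-2}(r/\delta)^{n-2}r^{-3s}\le Cr^s$, because $\delta\ge\sqrt r$.

For the second term, the Gagliardo-Nirenberg inequality gives
\[
C\int g\Phi^2\le C\|g\|_{L^m}\|\Phi\|_{L^2}^{2/m'}\|\nabla\Phi\|_{L^2}^{2/m}\le c\nu\|\nabla\Phi\|_{L^2}^2+C\nu^{-m'/m}\|g\|_{L^m}^{m'}\|\Phi\|_{L^2}^2 .
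\]
By \eqref{g} and $m'<2$,
\[\int_J\nu^{-m'/m}\|g\|_{L^m}^{m'}\,dt\le C\nu^{m'(1/2-1/m)}\le C.\]
Let $A=\sup_J\|\Phi\|_{L^2}^{2/s}$. The inequalities of Gronwall and H\"older yield
\[
A^s\le C\big(r^s+A^{s-1}\|S\|_{L^1L^s}+A^{s-2}\nu^{-1}\|H\|_{L^2L^s}^2\big).
\]
Young's inequality, applied for both signs, proves the lemma.
\end{proof}

\end{document}
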